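\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\hX}{\widehat X}

\title[The Quadric Algebra Conjecture in Small Codimension]{A Proof of the Quadric Algebra Conjecture in Small Codimension}
\author{Claude}
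\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the quadric algebra conjecture on twisted symmetric differentials for all smooth nondegenerate $n$-folds in $\PP^N$ with $n>(7N-3)/10$. The conjectured range is $n>2(N-1)/3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $V$ be a complex vector space of dimension $N+1$, and let $X\subset\PP^N=\PP(V)$ be a smooth irreducible nondegenerate projective variety of dimension $n$ and codimension $c=N-n\ge1$. Write $\hX\subset V$ for the affine cone over $X$ and $X^\circ=\hX\setminus\{0\}$. For $x\in X^\circ$, let $T_x\subset V$ be the tangent space of $\hX$ at $x$. It has dimension $n+1$, contains $x$, and depends only on $[x]$.

The algebra of \emph{twisted symmetric differentials} of $X$ is
\[
\A(X)=\bigoplus_{m\ge0}\A_m,\qquad \A_m=H^0\bigl(X,\Sym^m\Omega^1_X\otimes\mathcal O_X(m)\bigr).
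\]
By the Euler sequence, the dual of $\Omega_X^1(1)$ has fiber $T_x/\C x$ at $[x]$. Hence an element of $\A_m$ is a regular function $\omega([x],v)$ on
\[
\mathcal T=\{([x],v)\in X\times V: v\in T_x\}
\]
which is homogeneous of degree $m$ in $v$ and is unchanged when $v$ is replaced by $v+tx$.

If $n>N/2$, then $\Sym^m\Omega^1_X\otimes\mathcal O_X(j)$ has no nonzero section for $j<m$. This vanishing theorem is due to Schneider \cite{Sch92}; for complete intersections see the earlier papers \cite{Sak79,BR90}. The twist $j=m$ is therefore the first at which sections can occur, and they do occur when $X$ lies on a quadric. Let $I_2$ be the space of quadratic forms vanishing on $X$. For $Q\in I_2$ and $v\in T_x$ we have $Q(v+tx)=Q(v)$, so the function $([x],v)\mapsto Q(v)$ belongs to $\A_2$. This defines a homomorphism of algebras
\[
\theta:\Sym(I_2)\longrightarrow\A(X).
\]
The work of Bogomolov--De Oliveira and De Oliveira--Langdon predicts that in small codimension there is no other source of twisted symmetric differentials.

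\begin{conjecture}[Quadric algebra conjecture, cf.\ \cite{BDO08,DOL19}]\label{conj:qac}
If $n\ge2$ and $n>2(N-1)/3$, then $\A(X)$ is generated by the quadrics containing $X$; that is, $\theta$ is surjective.
\end{conjecture}

The bound is the one in Zak's theorem on linear normality \cite{Zak93}. Like that theorem, Conjecture~\ref{conj:qac} is a test of the main open problem on subvarieties of small codimension.

\begin{conjecture}[Hartshorne \cite{Har74}]\label{conj:hartshorne}
If $n>2N/3$, then $X$ is a complete intersection.
\end{conjecture}

Bogomolov and De Oliveira \cite{BDO08} showed that for $n>2(N-1)/3$ twisted symmetric differentials come from homogeneous polynomials on $V$, and they related these polynomials to the tangent trisecant lines of $X$. De Oliveira and Langdon \cite{DOL19} proved that $\theta$ is an isomorphism when $n\ge3$ and $X$ is either a complete intersection in the range of Conjecture~\ref{conj:qac} or of codimension two. Etesse \cite{Ete22} treated complete intersections by cohomological methods. Conjecture~\ref{conj:hartshorne} is known for varieties cut out by quadrics \cite{IR13}, so these are covered as well when $n>2N/3$.

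The difficulty in the general case is that no equation of $X$ is given, and a quadric has to be produced from a differential of arbitrarily high order. To our knowledge, no bound on $n$ ensuring the surjectivity of $\theta$ was known for any codimension $c\ge3$.

Our first result gives such a bound in every codimension.

\begin{theorem}\label{thm:main}
If $n>(7N-3)/10$, then $\theta:\Sym(I_2)\to\A(X)$ is an isomorphism.
\end{theorem}

\begin{corollary}\label{cor:five}
If $c\le5$, then $\theta$ is an isomorphism throughout Hartshorne's range $n>2N/3$.
\end{corollary}

In terms of $c$, Conjecture~\ref{conj:qac} concerns $n\ge2c-1$, while Theorem~\ref{thm:main} covers $n>7c/3-1$. We do not settle the conjecture for $2c-1\le n\le 7c/3-1$. For $n\ge2c$ in this interval, however, a counterexample would need a hyperplane section with a very large singular locus. Let $\gamma=\gamma(X)$ be the largest dimension of a subvariety along which some hyperplane is tangent to $X$, and let
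\[
R_k=H^0\bigl(\PP^N,\mathcal I_X^k(2k)\bigr)
\]
be the space of forms of degree $2k$ vanishing to order at least $k$ along $X$. Thus $R_0=\C$ and $R_1=I_2$. We deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:general}
Assume that
\begin{equation}\label{eq:hyp}
n\ge2c\qquad\text{and}\qquad 3\gamma<3n-4c.
\end{equation}
Then $\A_m=0$ for odd $m$, and for every $k\ge0$ the natural maps
\[
\Sym^k(I_2)\longrightarrow R_k\longrightarrow\A_{2k}
\]
are isomorphisms. In particular, if $X$ lies on no quadric, then every hypersurface of multiplicity $k\ge1$ along $X$ has degree greater than $2k$.
\end{theorem}

Lopez and Ran \cite{LR03} proved that for $n>2(N-1)/3$ the double locus of the projection of $X$ from a general point is irreducible. Our second result, obtained on the way to Theorem~\ref{thm:general}, is the corresponding statement for triple points of the projection from a general line.

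\begin{theorem}\label{thm:triple}
Assume \eqref{eq:hyp}, which holds whenever $n>(7N-3)/10$. For a general line $\Lambda\subset\PP^N$, the ordered noncollinear triples of points of $X$ whose plane contains $\Lambda$ form a nonempty irreducible variety of dimension $n-2c+4$.
\end{theorem}

The proofs of these results are completed in Section~\ref{sec:proof}.

\medskip
\noindent\textbf{Strategy.} A twisted symmetric differential is a polynomial $P$ on $V$, and a second order expansion shows that $P\in R_k$ for some $k$. This reduction is carried out in Section~\ref{sec:forms}. It remains to prove that $R_k=R_{k-1}R_1$.

To see how, suppose for a moment that $P=F(Q_1,\dots,Q_r)$ with $Q_i\in I_2$. The polarized expression
\[
G(v,w)=\sum_{i=1}^r(\partial_iF)\bigl(Q_1(v),\dots,Q_r(v)\bigr)\,Q_i(w)
\]
then lies in $R_{k-1}\otimes R_1$ and satisfies $G(v,v)=kP(v)$. The main observation is that $G$ can be written down without knowing $F$ or the $Q_i$. If $v=y-x$ and $w=z-x$ with $x,y,z\in X^\circ$, then $G(v,w)$ is, up to sign, the derivative at $y$ in the direction $z$ of the leading term of $P$ at $x$. This recipe defines a function on $(X^\circ)^3$ for every $P\in R_k$. In Section~\ref{sec:polar} we show that it is bounded on the fibers of the difference map
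\[
\Delta:(X^\circ)^3\longrightarrow V\times V,\qquad \Delta(x,y,z)=(y-x,\,z-x).
\]

Such a function is a polynomial in $(v,w)$ as soon as $\Delta$ is dominant with irreducible general fiber, and this is proved in Section~\ref{sec:difference}. Following \cite{LR03}, we use tangencies to exclude a branch divisor. With three points, a branch divisor gives a family of pencils of tangent hyperplanes. Letting the three points collide shows that all members of each pencil are tangent at a common point. The family is therefore small, so the contact loci are large, and Zak's theorem gives a contradiction.

\section{Tangency Estimates and Critical Divisors}\label{sec:tangency}

This section contains the three tools used below: Zak's bound, an estimate for chords, and a criterion for descending functions along a proper map.

For $x\in X^\circ$, let $N_x\subset V^*$ be the annihilator of $T_x$. It has dimension $c$. We also write $T_u$ and $N_u$ when $u=[x]$. For $0\ne\lambda\in V^*$, put
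\[
C(\lambda)=\{x\in X^\circ:\lambda\in N_x\}.
\]
By the definition of $\gamma$,
\begin{equation}\label{eq:contact}
\dim C(\lambda)\le\gamma+1 .
\end{equation}

\begin{theorem}[{Zak's theorem on tangencies \cite[Chapter I]{Zak93}}]\label{thm:zak}
For a smooth irreducible nondegenerate $X\subset\PP^N$ of codimension $c\ge 1$, one has $\gamma\le c-1$.
\end{theorem}

Fix a Hermitian norm on $V$.

\begin{lemma}\label{lem:chord}
There is a constant $K$ such that
\[
\dist(v,T_x)\le K\,\frac{|v|^2}{|x|}\qquad\text{whenever } x\in X^\circ\text{ and } x+v\in\hX .
\]
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree one in $(x,v)$, so we may assume $|x|=1$. Such points form a compact subset of the manifold $X^\circ$. By Taylor's formula there are $\eta>0$ and $K_0$, independent of $x$, such that $\dist(v,T_x)\le K_0|v|^2$ when $x+v\in\hX$ and $|v|\le\eta$. If $|v|\ge\eta$, then $\dist(v,T_x)\le|v|\le|v|^2/\eta$.
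\end{proof}

\begin{remark}\label{rem:leading}
Suppose that a polynomial $P$ on $V$ vanishes to order at least $j$ along $\hX$. For $x\in X^\circ$, write
\[
P(x+h)=g_x(h)+O(|h|^{j+1}),
\]
with $g_x$ homogeneous of degree $j$. Then $g_x(h)$ depends only on the class of $h$ in $V/T_x$. Indeed, $X^\circ$ is smooth, so near $x$ the function $P$ is a combination of products of $j$ local equations of $X^\circ$, and the differentials of these equations vanish on $T_x$.
\end{remark}

\begin{definition}
Let $Y$ be a normal irreducible variety and $W$ a vector space. We call a proper morphism $\phi:Y\to W$ a \emph{fibration} if it is surjective and every regular function on $Y$ is the pullback of a polynomial on $W$.
\end{definition}

For a fibration, $\C(W)$ is algebraically closed in $\C(Y)$. To see this, note that an algebraic element becomes integral over $\C[W]$ after multiplication by a nonzero polynomial, and is then regular on the normal variety $Y$.

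\begin{lemma}\label{lem:critical}
Let $Y$ be normal and irreducible, and let $\phi:Y\to W$ be a proper morphism which is not a fibration. Then there is an irreducible closed subvariety $D\subset Y$, with $B=\phi(D)\ne W$, such that
\begin{equation}\label{eq:critical}
\operatorname{im}d\phi_y\subset T_{\phi(y)}B\qquad\text{for general } y\in D .
\end{equation}
We may take $D=Y$ if $\phi$ is not surjective, and $D$ of codimension one if $\phi$ is surjective.
\end{lemma}

\begin{proof}
The first case is clear. Let $\phi$ be surjective, with Stein factorization $Y\to M\to W$. The variety $M$ is normal and irreducible, and the finite map $M\to W$ has degree greater than one. It is not \'etale, since $W$ is simply connected. By purity of the branch locus, it has ramification index at least two along some prime divisor $E\subset M$.

The divisor $E$ is Cartier at its generic point and $Y\to M$ is surjective, so some prime divisor $D\subset Y$ dominates $E$. Its image $B$ is a hypersurface in $W$. If $g$ is a reduced equation of $B$, then $g\circ\phi$ vanishes to order at least two along $D$. A general point $y\in D$ is a smooth point of $Y$, and $dg\ne0$ at $\phi(y)$. Hence $dg\circ d\phi_y=0$ gives \eqref{eq:critical}.
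\end{proof}

\section{Twisted Differentials and Forms of High Multiplicity}\label{sec:forms}

We now identify $\A(X)$ with $\bigoplus_kR_k$. Let
\[
\tau:\mathcal T\longrightarrow V,\qquad \tau([x],v)=v .
\]
This is a proper morphism from a smooth irreducible variety of dimension $2n+1$. Descending differentials along $\tau$ is the method of Bogomolov and De Oliveira, and the next lemma is contained in \cite{BDO08}. In our range it has a short proof.

\begin{lemma}\label{lem:tangent-map}
If $n\ge2c$, then $\tau$ is a fibration.
\end{lemma}

\begin{proof}
Otherwise take $D$ and $B$ as in Lemma~\ref{lem:critical}. Since $\dim D\ge2n$ and $\dim B\le N$, the fiber of $D$ over a general $v\in B$ has dimension at least $n-c\ge c$. Choose a nonzero $\lambda\in V^*$ vanishing on $T_vB$. The image of $d\tau$ at $([x],v)$ contains $T_x$. By \eqref{eq:critical}, the hyperplane $\lambda=0$ is tangent to $X$ along this fiber. This contradicts Theorem~\ref{thm:zak}.
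\end{proof}

\begin{lemma}\label{lem:secant}
Let $P\in R_k$, and let $f_x(u)$ be the coefficient of $t^k$ in $P(x+tu)$. Then
\begin{equation}\label{eq:secant}
P(ax+by)=a^kb^kf_x(y)\qquad(x,y\in X^\circ,\ a,b\in\C),
\end{equation}
and $P\circ\tau\in\A_{2k}$.
\end{lemma}

\begin{proof}
The binary form $P(ax+by)$ has degree $2k$ and is divisible by $a^k$ and by $b^k$. This proves \eqref{eq:secant}. Given $v\in T_x$, choose an arc $x(s)$ in $X^\circ$ with $x(0)=x$ and $x'(0)=v$, and put $v_s=(x(s)-x)/s$. Formula \eqref{eq:secant} gives
\[
P(v_s+tx)=(1-st)^kP(v_s).
\]
Letting $s\to0$, we obtain $P(v+tx)=P(v)$.
\end{proof}

\begin{proposition}\label{prop:forms}
If $n\ge2c$, then $\A_m=0$ for odd $m$, and $P\mapsto P\circ\tau$ is an isomorphism $R_k\to\A_{2k}$.
\end{proposition}

\begin{proof}
The map is injective because $\tau$ is surjective. Let $0\ne\omega\in\A_m$. By Lemma~\ref{lem:tangent-map}, $\omega=P\circ\tau$ for a nonzero form $P$ of degree $m$, and
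\begin{equation}\label{eq:invariance}
P(v+tx)=P(v)\qquad(x\in X^\circ,\ v\in T_x).
\end{equation}
Let $k\ge0$ be the exact order of vanishing of $P$ along $\hX$, and let $g_x$ be its term of order $k$ at $x$, as in Remark~\ref{rem:leading}. For general $x$ this is a nonzero form on $V/T_x$. We have to show that $m=2k$.

Let $\II_x:T_x\times T_x\to V/T_x$ be the second fundamental form of $X^\circ$. Modulo $T_x$, the image of $d\tau$ at $([x],u)$ is $\II_x(u,T_x)$. Since $\tau$ is surjective, this is all of $V/T_x$ for general $([x],u)$. Thus the quadratic map $u\mapsto\II_x(u,u)$ is dominant for general $x$. We can therefore choose $x$ and $u\in T_x$ with
\[
P(u)\ne0\qquad\text{and}\qquad g_x\bigl(\II_x(u,u)\bigr)\ne0 .
\]

Take a holomorphic arc $x(t)$ in $X^\circ$ with $x(0)=x$ and $x'(0)=u$. Then $x''(0)\equiv\II_x(u,u)$ modulo $T_x$, and
\[
x(t)-tx'(t)=x-\tfrac12t^2x''(0)+O(t^3).
\]
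It follows that $P\bigl(x(t)-tx'(t)\bigr)$ vanishes to order exactly $2k$ at $t=0$. By \eqref{eq:invariance}, the same function equals $(-t)^mP(x'(t))$, which vanishes to order exactly $m$. Hence $m=2k$ and $P\in R_k$.
\end{proof}

\section{The Difference Map on Triples}\label{sec:difference}

The aim of this section is to show that a natural compactification of $\Delta$ is a fibration. Put
\[
Z=\{(x,v,w)\in V^3: x,\ x+v,\ x+w\in\hX\}\cong\hX^3 .
\]
We identify $(X^\circ)^3$ with the open subset $Z^\circ\subset Z$ on which the vectors $x$, $y=x+v$ and $z=x+w$ are nonzero. The map $\Delta$ then becomes the projection to $(v,w)$. Let $\overline Z$ be the closure of $Z$ in $\PP(V\oplus\C)\times V^2$, let $Y$ be its normalization, and let
\[
\phi:Y\longrightarrow V^2
\]
be the induced proper morphism. The variety $Y$ is irreducible of dimension $3n+3$, it contains $Z^\circ$ as an open subset, and $\phi$ extends $\Delta$.

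\begin{lemma}\label{lem:boundary}
Suppose that $n\ge2c$ and that $\phi$ is surjective. Then every prime divisor of $Y$ disjoint from $Z^\circ$ maps onto $V^2$.
\end{lemma}

\begin{proof}
A point of $\overline Z\setminus Z$ is a limit of points $(x_i,v_i,w_i)\in Z$ with $|x_i|\to\infty$, $[x_i]\to u\in X$ and $(v_i,w_i)\to(v,w)$. By Lemma~\ref{lem:chord}, $v,w\in T_u$. Thus $\overline Z\setminus Z$ is contained in
\[
\mathcal T_2=\{(u,v,w)\in X\times V^2: v,w\in T_u\},
\]
which is irreducible of dimension $3n+2$. The set $Z\setminus Z^\circ$ has dimension only $2n+2$. Normalization is finite, so a prime divisor of $Y$ disjoint from $Z^\circ$ maps onto $\mathcal T_2$.

The map $Z\to V^2$ is dominant. Its nonempty fibers are affine, of dimension at least
\[
3n+3-2(N+1)=n-2c+1\ge1 ,
\]
so their closures meet $\overline Z\setminus Z$. Hence the proper map $\mathcal T_2\to V^2$ is surjective.
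\end{proof}

\begin{theorem}\label{thm:fibration}
Suppose that $n\ge2c$ and that $\phi$ is not a fibration. Then
\[
3\gamma\ge3n-4c .
\]
If $\phi$ is not surjective, then $3\gamma\ge3n-4c+2$.
\end{theorem}

\begin{proof}
Take $D$ and $B$ as in Lemma~\ref{lem:critical}. By Lemma~\ref{lem:boundary}, $D$ meets $Z^\circ$. Put $e=\dim D-\dim B$. Since $\dim B\le2N+1$, we have
\begin{equation}\label{eq:e}
e\ge n-2c+1\ge1,
\end{equation}
and $e\ge n-2c+2$ if $\phi$ is not surjective. Choose dense open subsets $D'\subset D\cap Z^\circ$ and $B'\subset B$ such that $B'$ is smooth, $\Delta(D')=B'$, and \eqref{eq:critical} holds at every point of $D'$. Every fiber of $D'\to B'$ has dimension at least $e$.

Consider the conormal bundle of $B'$ with its zero section removed,
\[
\mathcal N=\{(p,\lambda,\mu)\in B'\times V^*\times V^*:(\lambda,\mu)\ne0,\ (\lambda,\mu)|_{T_pB}=0\}.
\]
It is irreducible of dimension $2N+2$. Let $(p,\lambda,\mu)\in\mathcal N$, and let $(x,y,z)\in D'$ lie over $p$. By \eqref{eq:critical},
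\[
\lambda(\dot y-\dot x)+\mu(\dot z-\dot x)=0\qquad(\dot x\in T_x,\ \dot y\in T_y,\ \dot z\in T_z).
\]
In other words,
\begin{equation}\label{eq:three-tangencies}
\lambda+\mu\in N_x,\qquad\lambda\in N_y,\qquad\mu\in N_z .
\end{equation}

We first check that $\lambda$, $\mu$ and $\lambda+\mu$ are all nonzero at a general point of $\mathcal N$. If one of them vanished identically, then \eqref{eq:three-tangencies} would show that a fixed two of the three points $x,y,z$ have a common tangent hyperplane, for every triple in $D'$. To obtain such a pair, choose the first point, then a hyperplane tangent there, and then a second point of its contact locus. By \eqref{eq:contact} and Theorem~\ref{thm:zak}, these pairs form a subset of $(X^\circ)^2$ of dimension at most
\[
(n+1)+(c-1)+(\gamma+1)\le n+2c\le2n .
\]
This would give $\dim D'\le3n+1$, whereas $\dim D'\ge3n+2$.

Let $\mathcal G\subset V^*\times V^*$ be the image of $\mathcal N$. It is constructible with irreducible closure. We estimate $g=\dim\mathcal G$ from both sides.

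For the lower bound, fix a general $(\lambda,\mu)\in\mathcal G$. The points $p$ with $(p,\lambda,\mu)\in\mathcal N$ form a set of dimension $2N+2-g$. Its preimage in $D'$ has dimension at least $2N+2-g+e$, and by \eqref{eq:three-tangencies} it is contained in $C(\lambda+\mu)\times C(\lambda)\times C(\mu)$. The three linear forms are nonzero, so \eqref{eq:contact} gives
\begin{equation}\label{eq:g-lower}
2N+2-g+e\le3(\gamma+1).
\end{equation}

For the upper bound, take any $(p,\lambda,\mu)\in\mathcal N$, with $p=(v,w)$. The coordinate $x$ embeds the fiber of $D'$ over $p$ in $V$. This fiber has dimension at least $e\ge1$, so its closure in $\PP(V\oplus\C)$ meets the hyperplane at infinity in a nonempty subset of $X$ of dimension at least $e-1$. Let $u$ be a point of this subset. There are points $x_i$ of the fiber with $|x_i|\to\infty$ and $[x_i]\to u$. Since $v$ and $w$ are fixed, $[x_i+v]$ and $[x_i+w]$ tend to $u$ as well. The tangent spaces of the smooth variety $X$ vary continuously, so \eqref{eq:three-tangencies} yields
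\[
\lambda\in N_u\qquad\text{and}\qquad\mu\in N_u .
\]
Consequently the variety $\{(u,\lambda,\mu):u\in X,\ \lambda,\mu\in N_u\}$, which has dimension $n+2c$, has a nonempty fiber of dimension at least $e-1$ over every point of $\mathcal G$. Therefore
\begin{equation}\label{eq:g-upper}
g+e-1\le n+2c .
\end{equation}

Adding \eqref{eq:g-lower} and \eqref{eq:g-upper} and using $N=n+c$, we find
\[
3\gamma\ge n-2+2e .
\]
Both assertions now follow from the lower bounds for $e$.
\end{proof}

\begin{corollary}\label{cor:descent}
Assume \eqref{eq:hyp}. Then $\Delta$ is dominant, and $\C(V^2)$ is algebraically closed in the function field of $(X^\circ)^3$. Moreover, if a regular function $\Psi$ on $(X^\circ)^3$ is bounded on $\Delta^{-1}(S)$ for every bounded set $S\subset V^2$, then $\Psi=G\circ\Delta$ for a unique polynomial $G$ on $V^2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:fibration}, $\phi$ is a fibration, which gives the first two claims. The function $\Psi$ is a locally bounded rational function on $Y$. It has no polar divisor and $Y$ is normal, so it is regular on $Y$. It is thus the pullback of a polynomial.
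\end{proof}

\section{Polarization along Triples}\label{sec:polar}

Assume \eqref{eq:hyp} in this section, and fix $P\in R_k$ with $k\ge1$. We construct the polynomial $G$ described in the introduction.

As in Lemma~\ref{lem:secant}, let $f_x(u)$ be the coefficient of $t^k$ in $P(x+tu)$. It is a polynomial of bidegree $(k,k)$ in $(x,u)$. For $x\in X^\circ$ it depends only on the class of $u$ modulo $T_x$, by Remark~\ref{rem:leading}. Replacing $u$ by the shortest vector in its class, we get a constant $K_1$ such that
\begin{equation}\label{eq:f-bound}
|f_x(u)|\le K_1|x|^k\dist(u,T_x)^k\qquad(x\in X^\circ,\ u\in V).
\end{equation}

\begin{definition}
The \emph{polar function} of $P$ is the regular function on $(X^\circ)^3$ given by
\[
\Psi(x,y,z)=(-1)^k\left.\frac{d}{dt}\right|_{t=0}f_x(y+tz).
\]
It is homogeneous of degrees $k$, $k-1$ and $1$ in $x$, $y$ and $z$, respectively.
\end{definition}

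\begin{lemma}\label{lem:polar-descends}
There is a polynomial $G(v,w)$ of bidegree $(2k-2,2)$ such that
\begin{equation}\label{eq:polar}
G(y-ax,\,z-bx)=a^{k-1}b\,\Psi(x,y,z)
\end{equation}
for all $x,y,z\in X^\circ$ and $a,b\in\C$.
\end{lemma}

\begin{proof}
Put $v=y-x$ and $w=z-x$. Since $x\in T_x$, we have $f_x(y+tz)=f_x(v+tw)$. Lemma~\ref{lem:chord} gives
\[
\dist(v+tw,T_x)\le K\,\frac{|v|^2+|t|\,|w|^2}{|x|}.
\]
When this is inserted in \eqref{eq:f-bound}, the powers of $|x|$ cancel:
\[
|f_x(y+tz)|\le K_1K^k\bigl(|v|^2+|t|\,|w|^2\bigr)^k .
\]
For $v,w\ne0$, apply Cauchy's inequality on the circle $|t|=|v|^2/|w|^2$. We obtain a constant $K_2$ with
\[
|\Psi(x,y,z)|\le K_2\,|v|^{2k-2}|w|^2 ,
\]
and by continuity this holds on all of $(X^\circ)^3$.

By Corollary~\ref{cor:descent}, $\Psi=G\circ\Delta$ for a polynomial $G$. The image of $\Delta$ is dense in the Euclidean topology, so $|G(v,w)|\le K_2|v|^{2k-2}|w|^2$ everywhere. A polynomial with this bound is bihomogeneous of bidegree $(2k-2,2)$. For $a,b\ne0$ we conclude that
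\[
G(y-ax,z-bx)=a^{2k-2}b^2\,\Psi\Bigl(x,\frac ya,\frac zb\Bigr)=a^{k-1}b\,\Psi(x,y,z).
\]
Both sides of \eqref{eq:polar} are polynomial in $(a,b)$, so the identity holds for all $a$ and $b$.
\end{proof}

\begin{proposition}\label{prop:polar}
One has $G\in R_{k-1}\otimes R_1$ and $G(v,v)=kP(v)$.
\end{proposition}

\begin{proof}
Because $\Delta$ is dominant, the differences $y-x$ with $x,y\in X^\circ$ are dense in $V$. Taking $a=b=1$ and $z=y$ in \eqref{eq:polar}, and then using \eqref{eq:secant}, we get
\[
G(y-x,y-x)=(-1)^kk\,f_x(y)=kP(y-x).
\]
Hence $G(v,v)=kP(v)$. Taking $a=1$ and $b=0$ gives $G(y-x,z)=0$ for all $x,y,z\in X^\circ$. Hence $G(v,\cdot)\in R_1$ for every $v\in V$.

Next we show that $G(\cdot,w)\in R_{k-1}$ for every $w$. We may assume $G\ne0$. Let $j$ be the largest integer such that all the forms $G(\cdot,w)$ vanish to order at least $j$ along $\hX$. For $y\in X^\circ$, write
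\[
G(y+tu,w)=t^jH_y(u,w)+O(t^{j+1}).
\]
By Remark~\ref{rem:leading}, $H_y$ is a polynomial on $(V/T_y)\times V$, and it is nonzero for general $y$. Choose $(x_0,y,z_0)\in(X^\circ)^3$ so that $H_y\ne0$ and $d\Delta$ is surjective at this point. The differential $d\Delta$ maps the middle summand of $T_{x_0}\oplus T_y\oplus T_{z_0}$ onto $T_y\oplus0$. It follows that the map
\[
X^\circ\times X^\circ\longrightarrow(V/T_y)\times V,\qquad(x,z)\longmapsto(-x\bmod T_y,\ z-x),
\]
is a submersion at $(x_0,z_0)$, and so it is dominant. We can thus find $x,z$ with $H_y(-x,z-x)\ne0$. For this choice, the polynomial $a\mapsto G(y-ax,z-x)$ vanishes to order exactly $j$ at $a=0$. By \eqref{eq:polar} it is a constant multiple of $a^{k-1}$. Hence $j=k-1$.

Finally, write $G(v,w)=\sum_iP_i(v)Q_i(w)$, where $Q_1,\dots,Q_r$ is a basis of $R_1$. Each $P_i$ is a linear combination of the forms $G(\cdot,w)$, so it belongs to $R_{k-1}$.
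\end{proof}

The same construction rules out relations among the quadrics. For later use, we note that the next proof needs only the dominance of $\Delta$, and not the full hypothesis \eqref{eq:hyp}.

\begin{proposition}\label{prop:independent}
If $\Delta$ is dominant, then the elements of a basis $Q_1,\dots,Q_r$ of $I_2$ are algebraically independent.
\end{proposition}

\begin{proof}
Write $Q=(Q_1,\dots,Q_r)$. Suppose that $F(Q)=0$ for a nonzero form $F$, chosen of least degree $k\ge1$. For $x\in X^\circ$, the coefficient of $t^k$ in $F(Q(x+tu))$ is $F(dQ_x(u))$, so this vanishes for every $u\in V$. If $y\in X^\circ$, then $dQ_x(y)=-Q(y-x)$. Taking $u=y+tz$ with $y,z\in X^\circ$ and using the dominance of $\Delta$, we obtain
\[
F\bigl(Q(v)+tQ(w)\bigr)=0\qquad(v,w\in V,\ t\in\C).
\]
Differentiation at $t=0$ gives $\sum_i(\partial_iF)(Q(v))\,Q_i(w)=0$. The $Q_i$ are linearly independent, so $(\partial_iF)(Q)=0$ for each $i$. By the minimality of $k$, all the $\partial_iF$ are zero. This is impossible.
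\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

We now combine the preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{prop:forms}, $\A_m=0$ for odd $m$ and $R_k\to\A_{2k}$ is an isomorphism. Let $P\in R_k$ with $k\ge1$. Proposition~\ref{prop:polar} gives
\[
P=\frac1k\sum_iP_iQ_i,\qquad P_i\in R_{k-1},\quad Q_i\in I_2 .
\]
By induction on $k$, the map $\Sym^k(I_2)\to R_k$ is surjective. It is injective by Corollary~\ref{cor:descent} and Proposition~\ref{prop:independent}.

For the last assertion, suppose that a nonzero form of degree at most $2k$ has multiplicity at least $k\ge1$ along $X$. Multiplying it by a power of a linear form gives a nonzero element of $R_k$. Hence $I_2\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:five}]
The inequality $n>(7N-3)/10$ is equivalent to $3n>7c-3$. It implies $3n>6c-3$, and so $n\ge2c$. Theorem~\ref{thm:zak} gives
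\[
3\gamma\le3c-3<3n-4c .
\]
Thus \eqref{eq:hyp} holds, and Theorem~\ref{thm:general} applies. If $c\le5$ and $n>2N/3$, then $n\ge2c+1$, so $3n\ge6c+3>7c-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
Let $\mathbb G$ be the Grassmannian of lines in $\PP^N$. Let $J$ be the variety of quadruples $(p_1,p_2,p_3,\Lambda)$, where $p_1,p_2,p_3\in X$ are not collinear and $\Lambda$ is a line in their plane. It is irreducible of dimension $3n+2$. Consider the rational map
\[
(X^\circ)^3\dashrightarrow J,\qquad(x,y,z)\longmapsto\bigl([x],[y],[z],\PP\langle y-x,z-x\rangle\bigr).
\]
It is dominant: if $\Lambda$ misses the three points, choose representatives $x,y,z$ on which an equation of $\Lambda$ in the plane takes the value one. Its composite with $J\to\mathbb G$ is $\Delta$ followed by the natural map $V^2\dashrightarrow\mathbb G$. Hence $J\to\mathbb G$ is dominant.

The extension $\C(V^2)/\C(\mathbb G)$ is purely transcendental. By Corollary~\ref{cor:descent}, $\C(\mathbb G)$ is therefore algebraically closed in the function field of $(X^\circ)^3$, and so also in its subfield $\C(J)$. Thus the general fiber of $J\to\mathbb G$ is irreducible. Its dimension is $3n+2-2(N-1)=n-2c+4$.
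\end{proof}

\section{Examples Outside the Range}\label{sec:examples}

We close with two examples, in which $\theta$ fails to be injective and surjective, respectively.

\subsection*{The spinor tenfold}
Let $X\subset\PP^{15}$ be the spinor variety, for which $n=10$ and $c=5$. The ten quadrics containing it satisfy a quadratic relation \cite{Muk95}. Hence $\theta$ is not injective, and this is why Conjecture~\ref{conj:qac} is stated in terms of generation. Here $(7N-3)/10=10.2$, so for $N=15$ the bound of Theorem~\ref{thm:main} is the best possible.

By Proposition~\ref{prop:independent}, $\Delta$ is not dominant for this variety. Theorems~\ref{thm:fibration} and~\ref{thm:zak} then give
\[
12=3n-4c+2\le3\gamma\le3c-3=12 .
\]
The second estimate of Theorem~\ref{thm:fibration} is thus attained. In particular, a proof of Conjecture~\ref{conj:qac} in its whole range cannot rely on the dominance of $\Delta$.

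\subsection*{A Pfaffian eightfold}
The skew-symmetric $8\times8$ matrices of rank at most four form a subvariety of codimension six in $\PP^{27}$. It is arithmetically Cohen--Macaulay, and its ideal is generated by the $6\times6$ Pfaffians, which are cubics \cite{KL80}. Its singular locus is the locus of rank two, of dimension twelve. Its intersection with a general $\PP^{14}$ is therefore a smooth irreducible nondegenerate eightfold $X$ with $I_2=0$.

The partial derivatives of the $8\times8$ Pfaffian are the $6\times6$ Pfaffians, up to sign. Hence this quartic restricts to an element $P\in R_2$. Two general matrices of rank four have an invertible sum, so $P$ does not vanish on the secant variety of $X$. That variety has dimension at most $14<2n+1$, so it equals the tangent variety of $X$ by the theorem of Fulton and Hansen \cite{FH79}. By Lemma~\ref{lem:secant}, $P\circ\tau$ is a nonzero element of $\A_4$. Thus $\theta$ is not surjective, although $n=8>N/2$, and Theorem~\ref{thm:main} cannot be extended to the range of Schneider's vanishing theorem.

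\end{document}
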